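\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\dl}{\operatorname{dim}_\Lambda}
\newcommand{\tl}{\operatorname{tr}_\Lambda}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\AS}{\langle\widehat A(X)\operatorname{Ch}(E/S),C_\Lambda\rangle}

\title{The Atiyah Patodi Singer index formula for measured foliations\\ with asymptotically cylindrical ends}
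\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a manifold with a cylindrical end, carrying an even dimensional foliation with a holonomy invariant transverse measure $\Lambda$. Antonini computed the measured $L^2$ index of a leafwise Dirac operator which is exactly of product type on the end. We treat operators which only approach a product, at a square integrable rate, with no assumption on the spectrum of the boundary operator $A$. The $L^2$ kernels have finite $\Lambda$--dimension and
$$\ind_{L^2,\Lambda}(D^+)=\AS+\tfrac12\big[\eta_\Lambda(A)-h^+_\Lambda+h^-_\Lambda+s^+_\Lambda-s^-_\Lambda\big].$$
The new terms $s^\pm_\Lambda$ count the $L^2$ solutions which do not decay exponentially, and they vanish below a sharp threshold of Hardy type. A similar formula holds for every exponential weight. Square integrability is optimal: for each monotone rate which is not square integrable, both the finiteness of the dimensions and the formula can fail on a linear foliation of $T^2\times\R$.
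\end{abstract}

\section{Introduction}

Let $X_0$ be a compact manifold with boundary $Y$ and put $X=X_0\cup(Y\times[0,\infty))$. Atiyah, Patodi and Singer \cite{APS} computed the $L^2$ index of a Dirac operator on $X$ which has the form $D^+=\partial_r+A$ on the cylinder. Two extensions of their formula concern us here.

\smallskip
\noindent 1. The end may be only approximately cylindrical, or may have another shape; see Lockhart and McOwen \cite{LM}, Melrose \cite{Me}, and \cite{Bru,Ca,BBC,HW}. In this theory the cross section is compact, so that the boundary operator has discrete spectrum.

\smallskip
\noindent 2. The manifold may be replaced by a Galois covering or, following Connes \cite{Co}, by the leaves of a foliation with an invariant transverse measure $\Lambda$. Ramachandran \cite{Ra} treated the boundary value problem. The cylindrical problem was solved by Vaillant \cite{Va} for coverings and by Antonini \cite{An} for foliations. Antonini's formula is
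\begin{equation}\label{antonini}
\ind_{L^2,\Lambda}(D^+)=\AS+\tfrac12\big[\eta_\Lambda(A)-h^+_\Lambda+h^-_\Lambda\big].
\end{equation}
Here $C_\Lambda$ is the Ruelle--Sullivan current, $\eta_\Lambda$ is Ramachandran's eta invariant and
$$h^\pm_\Lambda=\dl\Ext(D^\pm)-\dl\Ker_{L^2}(D^\pm),$$
where $\Ext$ consists of the solutions lying in $e^{\delta r}L^2$ for all $\delta>0$. The spectrum of $A$ may now be the whole line, but the geometry has to be an exact product on the end.

\smallskip
When $0$ lies in the spectrum of $A$, the operator $D$ is not Breuer--Fredholm, and no general principle protects its index against perturbations. The later results on measured indices known to us do not cover this situation. Azzali and Wahl \cite{AW} let the boundary operator vary over a compact interval. Benameur \cite{Be} and Benameur and Heitsch \cite{BH} allow general ends, but their formulas for dimensions of kernels require a spectral projection of $D$ around zero to have finite trace. The results of \cite{CGLS,Wi} on non--Fredholm operators $\partial_r+A(r)$ concern the Witten index, which is a regularized trace and not a difference of dimensions.

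We remove the product hypothesis and find the exact amount of decay that is needed. Suppose that on the end
$$D^\pm=\pm\partial_r+A+B(r)+V^\pm ,$$
where $V^\pm$ has size $\ep(r)$, while $B(r)$ is symmetric, tends to zero and has derivative of size $\ep(r)^2$. Both perturbations may have order one. We then say that $D$ is asymptotically cylindrical with rate $\ep$ (Definition \ref{ac}). Let $\Dec(D^\pm)$ be the space of solutions lying in $e^{\delta r}L^2$ for some $\delta<0$, and put
$$s^\pm_\Lambda=\dl\Ker_{L^2}(D^\pm)-\dl\Dec(D^\pm).$$

\begin{thm}\label{A}
Let $D$ be asymptotically cylindrical with a rate $\ep$ such that $\int_0^\infty\ep^2<\infty$. Then the spaces $\Ker_{L^2}(D^\pm)$ and $\Ext(D^\pm)$ have finite $\Lambda$--dimension, and
\begin{gather*}
\ind_{L^2,\Lambda}(D^+)=\AS+\tfrac12\big[\eta_\Lambda(A)-h^+_\Lambda+h^-_\Lambda+s^+_\Lambda-s^-_\Lambda\big],\\
h^+_\Lambda+h^-_\Lambda+s^+_\Lambda+s^-_\Lambda=\dl\Ker_{L^2}(A).
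\end{gather*}
If moreover $B=0$ and $\limsup_{r\to\infty}r\int_r^\infty\ep^2<1/4$, then $s^\pm_\Lambda=0$ and \eqref{antonini} holds unchanged.
\end{thm}

The case $\ep=0$ is the main theorem of \cite{An}. If $\Ker_{L^2}(A)=0$ all four corrections vanish, even when $A$ has no spectral gap. The first hypothesis holds for metrics and connections which converge like $r^{-a}$ with $a>1/2$. It also allows metrics $dr^2+g_r$ which converge arbitrarily slowly along a path of finite length (Proposition \ref{geo}). We prove the formula for all exponential weights at once (Theorem \ref{main}), and we deduce a formula for cusps and other warped ends (Corollary \ref{conf}).

For a single leaf with $\Ker A=0$, no rate of convergence is needed at all. For foliations the situation is different.

\begin{thm}\label{B}
\emph{1.} Let $\ep>0$ be continuous and nonincreasing, with $\ep\to0$ and $\int_0^\infty\ep^2=\infty$. On $T^2\times\R$, foliated by flat planes, there are two Dirac operators, asymptotically cylindrical with rate $\ep$ and with $\Ker_{L^2}(A)=0$, such that
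\begin{itemize}
\item[(a)] for the first, $\dl\Ker_{L^2}(D^+)=\dl\Ker_{L^2}(D^-)=\infty$;
\item[(b)] for the second, $\Ext(D^\pm)=0$ although $\AS+\frac12\eta_\Lambda(A)\neq0$.
\end{itemize}
In both cases one can take either $B=0$ or $V^\pm=0$.

\emph{2.} There is a Dirac operator with $B=0$ and $\lim r\int_r^\infty\ep^2=1/4$ for which \eqref{antonini} is false.
\end{thm}

The only index theorem we use is that of Ramachandran. In the product case its link with the cylindrical problem is pointed out in \cite{Va,An}. We apply it to larger and larger compact pieces of $X$, and we control the limit by a Carleman estimate. The use of convexity to absorb a square integrable perturbation goes back to work on lower bounds for solutions of differential inequalities by Cohen and Lees \cite{CL} and Agmon and Nirenberg \cite{AN}. The idea of replacing a spectral gap by a weighted estimate at infinity comes from Carron \cite{Ca}. The condition with the constant $1/4$ is Hille's non--oscillation condition \cite{Hi}. Our estimate controls one chirality at a time, so it gives only an inequality for the index. We recover an equality by letting the weight vary.

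Sections \ref{s2} and \ref{s3} contain the setting and the facts on dimensions. Section \ref{s4} recalls Ramachandran's theorem and adapts it to weights. The index inequality is proved in Section \ref{s5} and the formula in Section \ref{s6}. In Section \ref{s7} we compare the result with \eqref{antonini} and prove Theorem \ref{B}.

\section{Geometric setting}\label{s2}

Let $\mathcal F$ be a smooth oriented foliation of $X$ of even dimension $p$. We assume that it is transverse to $Y$ and equal to $\mathcal F_\partial\times[0,\infty)$ on the cylinder $Z=Y\times[0,\infty)$. Let $\Lambda$ be a holonomy invariant transverse measure, finite on compact transversals. The coordinate $r$ on $Z$ is extended by zero to $X_0$. We write $X_R=\{r\le R\}$, and a prime denotes $\partial_r$.

As in \cite{An}, fix a leafwise metric $g_0$ and a Hermitian leafwise Clifford module $(E,c_0,\nabla^0)$, graded by chirality, all of product type on $Z$. Over $Z$ we identify $E^+$ with $E^-$ by $c_0(\partial_r)$. The Dirac operator $D_0$ of these data then reads
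$$D_0^\pm=\pm\partial_r+A,$$
where $A=D^{\mathcal F_\partial}$ is the Dirac operator of the boundary foliation. The number $\AS$ is the $\Lambda$--integral of the local index density of $D_0$. This density vanishes on $Z$.

All function spaces are fields over the leaves, defined with the product data. Thus $H^1(X_R)$ stands for the family $H^1(L\cap X_R;E)$, where $L$ runs through the leaves, and $\mathcal H$ stands for the family $L^2(L\cap Y;E^+)$. Estimates are meant leaf by leaf, with constants independent of the leaf. Interior elliptic estimates are uniform in this sense on each $X_R$, because $X_R$ is covered by finitely many foliated charts.

We write $\|\cdot\|$ for the $L^2$ norm on a leaf and $|\cdot|$ for the norm of $\mathcal H$. The operator $A$ is self--adjoint on $\mathcal H$, and
$$|\zeta|_1=|\zeta|+|A\zeta|$$
is equivalent to the $H^1$ norm. A section over $Z$ is regarded as a function $r\mapsto u(r)\in\mathcal H$.

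\begin{dfn}\label{ac}
Let $\ep\ge0$ be a continuous function on $[0,\infty)$ tending to zero. Let $D$ be an odd, formally self--adjoint, first order leafwise differential operator on $E$ with smooth coefficients. We call $D$ \emph{asymptotically cylindrical with rate $\ep$} if the following conditions hold.
\begin{enumerate}
\item The operator $(1-s)D_0+sD$ is leafwise elliptic for all $s\in[0,1]$.
\item On $Z$ we have $D^\pm=\pm\partial_r+A+B(r)+V^\pm$, where $B(r)$ is a smooth family of formally self--adjoint leafwise differential operators on $Y$ of order at most one.
\item As an operator from $(\operatorname{Dom}A,|\cdot|_1)$ to $\mathcal H$, $B(r)$ tends to zero in norm, and
\begin{equation}\label{rate}
|B'(r)\zeta|\le\ep(r)^2|\zeta|_1,\qquad |(V^\pm u)(r)|\le\ep(r)\big(|u(r)|_1+|u'(r)|\big).
\end{equation}
\end{enumerate}
\end{dfn}

To compare the Dirac operators of different metrics we follow Bourguignon and Gauduchon \cite{BG}. Write a leafwise metric as $g=g_0(b\,\cdot,b\,\cdot)$ with $b$ positive, and let it act on $E$ by $c=c_0\circ b$. Put $\alpha=b\nabla^gb^{-1}-\nabla^{g_0}$. In a $g_0$--orthonormal frame, the Hermitian Clifford connections for $(g,c)$ are
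$$\nabla=\nabla^0+\tfrac14\sum_{i,j}g_0(\alpha e_i,e_j)c_0(e_i)c_0(e_j)+\omega .$$
Here $\omega$ is a leafwise one form with values in the skew--Hermitian endomorphisms commuting with $c_0$. Let $D_{g,\omega}$ be the corresponding Dirac operator, transported to the $L^2$ space of $g_0$ by the unitary multiplication by $(\det b)^{1/2}$. In the next statement, norms and derivatives of tensors are leafwise and refer to the product data.

\begin{prop}\label{geo}
Suppose that on $Z$
$$g=dr^2+g_r+\tilde g,\qquad\omega=\omega_r+\tilde\omega,$$
where $g_r$ and $\omega_r$ are smooth families of metrics and forms along $\mathcal F_\partial$, with $g_r\to g_0|_Y$ in $C^1$ and $\omega_r\to0$ in $C^0$. Suppose that
$$e(r)=\|g_r'\|_{C^1}+\|\omega_r'\|_{C^0}+\sup_{Y\times\{r\}}\big(|\tilde g|^2+|\nabla\tilde g|^2+|\tilde\omega|^2\big)$$
is integrable and tends to zero. Then $D_{g,\omega}$ is asymptotically cylindrical with the square integrable rate $C\sqrt e$.

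If moreover $\nabla^2g$ and $\nabla\omega$ are bounded, then the $\Lambda$--integral over $X_R$ of the local index density of $D_{g,\omega}$ tends to $\AS$ as $R\to\infty$.
\end{prop}

\begin{proof}
The operator $D_{g,\omega}$ is the sum of $\sum_ic_0(e_i)\nabla^0_{b^{-1}e_i}$ and of an endomorphism which is a universal smooth function of $(b,\nabla b,\omega)$. Condition 1 holds because $(1-s)+sb^{-1}$ is positive.

For fixed $t$, the product data $(dr^2+g_t,\omega_t)$ give an operator $\pm\partial_r+A+B(t)$ with $B(t)$ symmetric. The coefficients of $B(t)$ depend smoothly on $\omega_t$ and on the $1$--jet of $g_t$. So they tend to zero, and their $t$--derivatives are $O(e(t))$. The remainder $V^\pm$ has coefficients bounded by $C(|g_r'|+|\tilde g|+|\nabla\tilde g|+|\tilde\omega|)$, which is $O(\sqrt{e(r)})$. This gives \eqref{rate}.

Finally, the two index densities differ by the leafwise differential of the Chern--Weil transgression form along the path $(s\alpha,s\omega)$. The curvatures along this path are bounded, so that form is $O(|\alpha|+|\omega|)$ and tends to zero at infinity. Stokes' formula for $C_\Lambda$ on $X_R$ gives the last claim.
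\end{proof}

\section{Von Neumann algebras and dimensions}\label{s3}

The fields above are random Hilbert spaces for the equivalence relation of the foliation. Bounded measurable families of leafwise operators, taken modulo $\Lambda$--null sets, are random operators. A random operator is $\Lambda$--compact if it is a norm limit of random operators whose ranges have finite $\Lambda$--dimension. We use the following standard facts \cite{Co,MS,Br,CPRS}.

\begin{itemize}
\item[(F1)] The random operators on a random Hilbert space form a von Neumann algebra, acting faithfully on the direct integral over a complete transversal. The trace $\tl$ is faithful and normal. In particular it is lower semicontinuous under weak convergence of bounded sequences of positive operators.
\item[(F2)] For a random operator $T:\mathcal K\to\mathcal K'$ one has $\dl\mathcal K=\dl\Ker T+\dl\overline{T\mathcal K}$.
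\item[(F3)] A random operator is Breuer--Fredholm if it is invertible modulo $\Lambda$--compact operators. Its index is additive under composition, and invariant under $\Lambda$--compact perturbations and norm continuous homotopies.
\item[(F4)] The inclusions $H^1(X_R)\to L^2(X_R)$ and $\operatorname{Dom}A\to\mathcal H$ are $\Lambda$--compact. (A finite partition of unity reduces this to Rellich's theorem on one plaque, over a transversal of finite measure.)
\end{itemize}

For a positive function $w$ on $X$, let $\Ker_{wL^2}(D^\pm)$ be the random Hilbert space of solutions of $D^\pm u=0$ with $u/w\in L^2$. For $\delta\in\R$ put
\begin{gather*}
\Ker_\delta(D^\pm)=\Ker_{e^{\delta r}L^2}(D^\pm),\qquad k^\pm(\delta)=\dl\Ker_\delta(D^\pm),\\
\Dec_\delta(D^\pm)=\bigcup_{\gamma<\delta}\Ker_\gamma(D^\pm),\qquad
\Ext_\delta(D^\pm)=\bigcap_{\gamma>\delta}\Ker_\gamma(D^\pm).
\end{gather*}
By (F2) the functions $k^\pm$ are nondecreasing. We denote one sided limits by $k^\pm(\delta-)$ and $k^\pm(\delta+)$. Following \cite{An}, the dimension of $\Ext_\delta$ is defined as that of its closure in $e^{\gamma r}L^2$ for some $\gamma>\delta$. We use the same definition for $\Dec_\delta$.

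\begin{lem}\label{limits}
If the functions $k^\pm$ are finite, then for every choice of $\gamma$
$$\dl\Dec_\delta(D^\pm)=k^\pm(\delta-),\qquad\dl\Ext_\delta(D^\pm)=k^\pm(\delta+).$$
\end{lem}

\begin{proof}
The first equality follows from (F2) and normality. For the second, take $\gamma>\gamma_1>\gamma_2>\cdots$ tending to $\delta$. Let $\iota_j:\Ker_{\gamma_j}\to\Ker_\gamma$ be the inclusion and $p_j$ the projection onto the closure of its range. The $p_j$ decrease to a projection $p_\infty$ of trace $k^\pm(\delta+)$, whose range contains $\Ext_\delta$. We must show that $\Ext_\delta$ is dense in this range on almost every leaf.

Fix $a>0$. Choose $t_j>0$ so small that $q_j=1_{[t_j,\infty)}(\iota_j\iota_j^*)\le p_j$ satisfies $\tl(p_j-q_j)\le2^{-j}a$. The range of $q_j$ lies in the range of $\iota_j$, so the range of $q=\bigwedge_jq_j$ lies in $\Ext_\delta$. On the range of $p_\infty$, the map $\xi\mapsto(2^{-j}(p_j-q_j)\xi)_j$ has as kernel the range of $q$. Hence $\tl(p_\infty-q)\le a$ by (F2). The supremum of the projections $q$ obtained for $a=1,\frac12,\frac13,\dots$ is therefore $p_\infty$.
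\end{proof}

\section{The Ramachandran index theorem}\label{s4}

Let $\mu(J)=\tl1_J(A)$ be the spectral measure of $A$. It is finite on bounded sets by (F4). Define
\begin{equation}\label{Idef}
I(\delta)=\AS+\tfrac12\eta_\Lambda(A)+\tfrac12\int_\R\big(\sign(\lambda+\delta)-\sign\lambda\big)\,d\mu(\lambda),
\end{equation}
with $\sign0=0$. The function $I$ is nondecreasing and
\begin{equation}\label{jump}
I(\delta\pm)=I(\delta)\pm\tfrac12\mu(\{-\delta\}).
\end{equation}
For $R\ge1$ and a Borel set $J\subset\R$, let $H^1_J(X_R;E^\pm)$ be the space of $u\in H^1(X_R;E^\pm)$ with $u(R)\in1_J(A)\mathcal H$.

\begin{thm}[Ramachandran \cite{Ra}]\label{rama}
Consider $D_0$ on the sections over $X_R$ which lie in all Sobolev spaces and satisfy $u^+(R)\in1_{(0,\infty)}(A)\mathcal H$ and $u^-(R)\in1_{(-\infty,0]}(A)\mathcal H$. This operator is essentially self--adjoint and its closure is Breuer--Fredholm. The index of its positive part is
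$$\AS+\tfrac12\big[\eta_\Lambda(A)-\mu(\{0\})\big]=I(0-).$$
\end{thm}

\noindent Our coordinate $r$ points outwards, so the boundary operator of \cite{APS,Ra} is $-A$.

All our estimates start from the following inequality.

\begin{lem}\label{energy}
Let $M(r)$, $r_0\le r\le r_1$, be a smooth family of formally self--adjoint first order leafwise operators on $Y$, with $M(r_1)=A+a$ for some $a\in\R$. Let $v\in H^1(Y\times[r_0,r_1])$ satisfy $v(r_0)=0$ and $v(r_1)\in1_{[-a,\infty)}(A)\mathcal H$. Then
$$\int_{r_0}^{r_1}|v'+Mv|^2\,dr\ \ge\ \int_{r_0}^{r_1}\big(|v'|^2+|Mv|^2-\langle M'v,v\rangle\big)\,dr .$$
\end{lem}

\begin{proof}
The sections $1_{[-j,j]}(A)v$ satisfy the same boundary conditions and converge to $v$ in $H^1$. So we may assume that $v\in H^1([r_0,r_1];\operatorname{Dom}A)$. Then $2\operatorname{Re}\langle v',Mv\rangle=\langle Mv,v\rangle'-\langle M'v,v\rangle$. The difference of the two sides is thus $\langle(A+a)v(r_1),v(r_1)\rangle\ge0$.
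\end{proof}

\begin{prop}\label{bvp}
Let $\widetilde D$ be an odd first order leafwise differential operator on $X_R$ with smooth coefficients. Suppose that $\widetilde D=D_0$ on $Y\times[R-1,R]$ and that $(1-s)D_0+s\widetilde D$ is elliptic for all $s\in[0,1]$. Then, for every $\delta\in\R$, the operators
$$\widetilde D^+:H^1_{[-\delta,\infty)}(X_R;E^+)\to L^2(X_R;E^-),\qquad
\widetilde D^-:H^1_{(-\infty,-\delta]}(X_R;E^-)\to L^2(X_R;E^+)$$
are Breuer--Fredholm, with indices $I(\delta+)$ and $-I(\delta-)$ respectively. On these domains
\begin{equation}\label{garding}
\|u\|_{H^1}\le C\big(\|\widetilde D^\pm u\|+\|u\|\big).
\end{equation}
\end{prop}

\begin{proof}
For sections supported in $r>R-1$, estimate \eqref{garding} follows from Lemma \ref{energy} with $M=\pm(A+\delta)$. For sections supported away from the boundary it is the interior estimate. A partition of unity gives the general case.

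Suppose first that $\widetilde D=D_0$. On $H^1_{(0,\infty)}\oplus H^1_{(-\infty,0]}$ this operator is symmetric by Green's formula and closed by \eqref{garding}. So it is the closure in Theorem \ref{rama}, and its two chiral parts have indices $I(0-)$ and $-I(0-)$.

We change the boundary condition by the usual Agranovich--Dynin argument. Let $J_1\subset J_2$ with $J_2\setminus J_1$ bounded. The map $u\mapsto1_{J_2\setminus J_1}(A)u(R)$ on $H^1_{J_2}$ has kernel $H^1_{J_1}$. It is onto $1_{J_2\setminus J_1}(A)\mathcal H$, as one sees by multiplying an element of that space by a cut--off function of $r$. The inclusion $H^1_{J_1}\subset H^1_{J_2}$ therefore has index $-\mu(J_2\setminus J_1)$. By (F3), the two indices in the statement are
\begin{align*}
I(0-)+\int\big(1_{[-\delta,\infty)}-1_{(0,\infty)}\big)\,d\mu&=I(\delta+),\\
-I(0-)+\int\big(1_{(-\infty,-\delta]}-1_{(-\infty,0]}\big)\,d\mu&=-I(\delta-).
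\end{align*}

In general, put $Q_s=(1-s)D_0^\pm+s\widetilde D^\pm$ on the fixed domain. Each $Q_s$ satisfies \eqref{garding}, so by (F4) the operator $Q_s^*Q_s$ is invertible modulo $\Lambda$--compact operators. In the quotient algebra, $Q_s(Q_s^*Q_s)^{-1}Q_s^*$ is a norm continuous path of projections starting at $1$. It is therefore constantly $1$. So every $Q_s$ is Breuer--Fredholm, and the index does not depend on $s$.
\end{proof}

\section{Analysis of the Dirac operator}\label{s5}

In this section $D$ is asymptotically cylindrical with a square integrable rate $\ep$, and $\delta\in\R$ is fixed.

\subsection{Truncation}

Choose a smooth function $\rho$ with $\ep+(1+r)^{-1}\le\rho\le\ep+2(1+r)^{-1}$, and put $\Theta(r)=\int_r^\infty\rho^2$. Integrating \eqref{rate} from infinity gives $|B(r)\zeta|\le\Theta(r)|\zeta|_1$.

Fix a smooth nonincreasing function $\chi$ on $\R$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\chi'|\le2$. For $n\ge1$ set
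$$\chi_n=\chi\Big(2-\frac{2\Theta(r)}{\Theta(n)}\Big),\qquad D_n=D_0+\chi_n(D-D_0).$$
Then $\chi_n=1$ on $X_n$, and we can choose $R_n>n+1$ such that $\chi_n=0$ for $r\ge R_n-1$. The derivative $\chi_n'$ is supported in $r\ge n$ and is bounded by $4\rho^2/\Theta(n)$. Hence, for all $n$,
\begin{equation}\label{trunc}
|\chi_nB\zeta|\le\Theta|\zeta|_1,\qquad|(\chi_nB)'\zeta|\le5\rho^2|\zeta|_1 .
\end{equation}

Let $\phi$ be a smooth real function on $X$ which depends only on $r$ on $Z$. We put
$$T=e^{-\phi}D^+e^\phi,\qquad T_n=e^{-\phi}D_n^+e^\phi,\qquad\mathcal D_n=H^1_{[-\delta,\infty)}(X_{R_n};E^+).$$
Multiplication by $e^\phi$ is an automorphism of $\mathcal D_n$. By Proposition \ref{bvp}, the operator $T_n:\mathcal D_n\to L^2(X_{R_n};E^-)$ is Breuer--Fredholm of index $I(\delta+)$.

\begin{dfn}
The function $\phi$ is a \emph{coercive weight} for $(D^+,\delta)$ if there are constants $R\ge1$ and $C$ such that
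\begin{equation}\label{coercive}
\|(1+r)^{-1}v\|\le C\|T_nv\|
\end{equation}
for all $n\ge R$ and all $v\in\mathcal D_n$ which vanish on $X_R$.
\end{dfn}

\subsection{A Carleman estimate}

\begin{prop}\label{carleman}
There is a coercive weight $\phi$ for $(D^+,\delta)$ with $\phi(r)/r\to\delta$.
\end{prop}

\begin{proof}
Put $d=|\delta|+2$ and choose $\phi$ so that on $Z$
$$\phi'=\delta+64d^2\Theta,\qquad\text{hence}\qquad\phi''=-64d^2\rho^2 .$$
Then $\phi(r)/r\to\delta$, because $\Theta\to0$. Take $R\ge1$ such that $64d^2\Theta\le1$ and $29\rho^2\le1$ on $[R,\infty)$. On $[R,R_n]$ we write
$$T_nv=v'+Mv+f,\qquad M=A+\chi_nB+\phi',\qquad f=\chi_ne^{-\phi}V^+(e^\phi v).$$
There $|\phi'|\le d-1$ and $\Theta\le\frac12$. So \eqref{trunc} gives $|v|_1\le|Mv|+\frac12|v|_1+d|v|$, that is,
$$|v|_1\le2|Mv|+2d|v| .$$
Together with \eqref{rate} this yields $|f|\le\rho(|v'|+2|Mv|+3d|v|)$, and therefore
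\begin{equation}\label{c1}
2|f|^2\le\rho^2\big(6|v'|^2+24|Mv|^2+54d^2|v|^2\big).
\end{equation}
Similarly, by \eqref{trunc} and since $5+10d\le7d^2$,
$$|\langle(\chi_nB)'v,v\rangle|\le10\rho^2(|Mv|+d|v|)|v|\le5\rho^2|Mv|^2+7d^2\rho^2|v|^2 .$$
As $M'=(\chi_nB)'-64d^2\rho^2$, we obtain
\begin{equation}\label{c2}
-\langle M'v,v\rangle\ge57d^2\rho^2|v|^2-5\rho^2|Mv|^2 .
\end{equation}

Lemma \ref{energy} applies on $[R,R_n]$, because $M(R_n)=A+\phi'(R_n)$ and $\phi'(R_n)\ge\delta$. Combine it with \eqref{c1}, \eqref{c2} and the inequality $2|T_nv|^2\ge|v'+Mv|^2-2|f|^2$. The result is
$$2\|T_nv\|^2\ge\int_R^{R_n}\Big((1-6\rho^2)|v'|^2+(1-29\rho^2)|Mv|^2+3d^2\rho^2|v|^2\Big)dr .$$
Since $\rho\ge(1+r)^{-1}$, this proves \eqref{coercive} with $C=1$.
\end{proof}

\subsection{Finite dimensionality and the index inequality}

\begin{prop}\label{ineq}
Let $\phi$ be a coercive weight for $(D^+,\delta)$. Then $\Ker_{e^{-\phi}L^2}(D^-)$ has finite $\Lambda$--dimension, and
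$$\dl\Ker_{(1+r)e^\phi L^2}(D^+)\ \ge\ \dl\Ker_{e^{-\phi}L^2}(D^-)+I(\delta+).$$
\end{prop}

\begin{proof}
Write $\|v\|_*=\|(1+r)^{-1}v\|$, and let $T^*=e^\phi D^-e^{-\phi}$ be the formal adjoint of $T$. The two spaces in the inequality are isomorphic to
$$\mathcal K=\Ker_{(1+r)L^2}(T)\qquad\text{and}\qquad\mathcal N=\Ker_{L^2}(T^*).$$
Below $n\ge R+2$, and the constants do not depend on $n$.

\smallskip
\noindent{\bf First step: a global estimate.} Let $v\in\mathcal D_n$. Applying \eqref{coercive} to $(1-\chi(r-R))v$ gives
$$\|v\|_*\le C_1\big(\|T_nv\|+\|v\|_{L^2(X_{R+1})}\big).$$
Since $T_n=T$ on $X_{R+2}$, the interior elliptic estimate gives
$$\|v\|_{H^1(X_{R+1})}\le C_2\big(\|T_nv\|+\|v\|_*\big).$$
By (F4) there is a random projection $F$ on $L^2(X_{R+1};E^+)$, with range $\mathcal G$ of finite $\Lambda$--dimension, such that
$$\|(1-F)v\|_{L^2(X_{R+1})}\le(2C_1C_2)^{-1}\|v\|_{H^1(X_{R+1})}.$$
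We let $F$ act on sections over larger sets by first restricting them. The three inequalities imply
\begin{equation}\label{global}
\|v\|_*\le C_3\big(\|T_nv\|+\|Fv\|\big),\qquad v\in\mathcal D_n .
\end{equation}

\smallskip
\noindent{\bf Second step: the cokernels.} Consider
$$(T_n,F):\mathcal D_n\to L^2(X_{R_n};E^-)\oplus\mathcal G .$$
This is a $\Lambda$--compact perturbation of $(T_n,0)$, so its index is $I(\delta+)-\dl\mathcal G$. By \eqref{global} and \eqref{garding} it is bounded below. Let $\Pi_n$ be the projection onto its closed range and $P_n$ the complementary projection. Then
$$\tl P_n=\dl\mathcal G-I(\delta+).$$
Extend both projections by zero to $\mathcal E=L^2(X;E^-)\oplus\mathcal G$, and pass to direct integrals as in (F1). Then $\Pi_n+P_n\to1$ strongly. Along a subsequence $P_n$ converges weakly to a random operator $P$, and we have
\begin{equation}\label{P}
0\le P\le1,\qquad\tl P\le\dl\mathcal G-I(\delta+),\qquad\Pi_n\to1-P\ \text{weakly}.
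\end{equation}

\smallskip
\noindent{\bf Third step: the range of $1-P$.} Let $\xi\in\mathcal E$. Write $\Pi_n\xi=(T_nv_n,Fv_n)$ and extend $v_n$ by zero. By \eqref{global}, a further subsequence of the $v_n$ converges weakly in $(1+r)L^2$ to some $v$. For each $j$, the pairs $(u,f)$ such that $Tu=f$ in the interior of $X_j$ on almost every leaf form a closed linear subspace, hence a weakly closed one. Since $T_n=T$ on $X_j$ for $n\ge j$, it follows that
\begin{equation}\label{range}
(1-P)\xi=(Tv,Fv),\qquad v\in(1+r)L^2 .
\end{equation}

We claim that $Tv$ is orthogonal to $\mathcal N$. Work on one leaf, let $z\in\mathcal N$ and put $\beta_j=\chi(r/j-1)$. By elliptic regularity $\beta_jv\in H^1$, and this section is supported in $X_{2j}$. The leaf is complete, so we may integrate by parts:
$$0=\langle T(\beta_jv),z\rangle=\langle\beta_jTv,z\rangle+\langle[T,\beta_j]v,z\rangle .$$
By \eqref{rate}, the commutator is bounded by $(1+\ep)|\beta_j'|\le C(1+r)^{-1}$. It is supported in $r\ge j$. The last term is thus at most $C\|v\|_*\|z\|_{L^2(r\ge j)}$, which tends to zero. This proves the claim.

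\smallskip
\noindent{\bf Fourth step: counting dimensions.} For $0<t<1$ let $\mathcal M_t$ be the range of $1_{[0,t]}(P)$. It is contained in the range of $1-P$, and $\dl\mathcal M_t^\perp\le t^{-1}\tl P$. By the third step $\mathcal N\subset\mathcal M_t^\perp$, so $\dl\mathcal N$ is finite.

Since $\mathcal G\perp\mathcal N$, the orthogonal projection onto $\mathcal M_t^\perp$ maps $\mathcal G$ into $\mathcal M_t^\perp\ominus\mathcal N$, with kernel $\mathcal G\cap\mathcal M_t$. By \eqref{range} this kernel is contained in $F\mathcal K$. Hence (F2) gives
$$\dl\mathcal K\ge\dl(\mathcal G\cap\mathcal M_t)\ge\dl\mathcal G-t^{-1}\tl P+\dl\mathcal N .$$
Now let $t\to1$ and use \eqref{P}.
\end{proof}

\noindent{\bf The other chirality.} On $Z$ we have $-D^-=\partial_r-A-B-V^-$. So the whole section applies after the substitution
\begin{equation}\label{sym}
(D^\pm,A,B,V^\pm,\delta)\longmapsto(-D^\mp,-A,-B,-V^\mp,-\delta).
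\end{equation}
The domain $\mathcal D_n$ becomes $H^1_{(-\infty,-\delta]}(X_{R_n};E^-)$. By Proposition \ref{bvp}, the number $I(\delta+)$ is then replaced by $-I(\delta-)$.

\section{The index formula}\label{s6}

The dual of $e^{\delta r}L^2$ is $e^{-\delta r}L^2$. Accordingly we define
\begin{align*}
\ind_\delta(D^+)&=\dl\Ker_\delta(D^+)-\dl\Ker_{-\delta}(D^-),\\
h^\pm_\delta&=\dl\Ext_{\pm\delta}(D^\pm)-\dl\Ker_{\pm\delta}(D^\pm),\\
s^\pm_\delta&=\dl\Ker_{\pm\delta}(D^\pm)-\dl\Dec_{\pm\delta}(D^\pm).
\end{align*}
For $\delta=0$ these are the numbers $\ind_{L^2,\Lambda}(D^+)$, $h^\pm_\Lambda$ and $s^\pm_\Lambda$ of the introduction.

\begin{thm}\label{main}
Let $D$ be asymptotically cylindrical with a square integrable rate, and let $I$ be given by \eqref{Idef}. For every $\delta\in\R$ all the dimensions above are finite, and
\begin{align}
\dl\Ext_\delta(D^+)-\dl\Dec_{-\delta}(D^-)&=I(\delta)+\tfrac12\mu(\{-\delta\}),\label{up}\\
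\dl\Dec_\delta(D^+)-\dl\Ext_{-\delta}(D^-)&=I(\delta)-\tfrac12\mu(\{-\delta\}).\label{down}
\end{align}
Consequently
\begin{equation}\label{formula}
\ind_\delta(D^+)=I(\delta)+\tfrac12\big[-h^+_\delta+h^-_\delta+s^+_\delta-s^-_\delta\big],\qquad
h^+_\delta+h^-_\delta+s^+_\delta+s^-_\delta=\mu(\{-\delta\}).
\end{equation}
\end{thm}

\begin{proof}
Let $\delta_1<\gamma<\delta_2$, and let $\phi$ be the weight of Proposition \ref{carleman} for $(D^+,\delta_1)$. Since $\phi/r\to\delta_1$, there are bounded inclusions
$$(1+r)e^\phi L^2\subset e^{\gamma r}L^2,\qquad e^{-\gamma r}L^2\subset e^{-\phi}L^2 .$$
Proposition \ref{ineq} shows that $k^-(-\gamma)$ is finite and that $k^+(\gamma)\ge k^-(-\gamma)+I(\delta_1+)$. Apply the same argument after the substitution \eqref{sym} with $\delta=\delta_2$. It shows that $k^+(\gamma)$ is finite and that $k^-(-\gamma)\ge k^+(\gamma)-I(\delta_2-)$. So the functions $k^\pm$ are finite, and
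$$I(\delta_1+)\le\ind_\gamma(D^+)\le I(\delta_2-)\qquad\text{whenever }\delta_1<\gamma<\delta_2 .$$
As $I$ is monotone, this implies that for every $\delta$
\begin{equation}\label{onesided}
\lim_{\gamma\downarrow\delta}\ind_\gamma(D^+)=I(\delta+),\qquad\lim_{\gamma\uparrow\delta}\ind_\gamma(D^+)=I(\delta-).
\end{equation}
By Lemma \ref{limits} and \eqref{jump}, these are the equalities \eqref{up} and \eqref{down}. Their left hand sides equal $\ind_\delta(D^+)+h^+_\delta+s^-_\delta$ and $\ind_\delta(D^+)-s^+_\delta-h^-_\delta$. Taking their sum and their difference gives \eqref{formula}.
\end{proof}

The case $\delta=0$ is the first part of Theorem \ref{A}. If $\delta_1<\delta_2$ and neither $-\delta_1$ nor $-\delta_2$ is an atom of $\mu$, we also get
$$\ind_{\delta_2}(D^+)-\ind_{\delta_1}(D^+)=\mu\big((-\delta_2,-\delta_1)\big).$$
This is the measured form of the relative index theorem of \cite{LM,Me}. It holds even if $D^+$ is not Breuer--Fredholm for any weight.

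\begin{cor}\label{conf}
Let $(g,\omega)$ satisfy the hypotheses of the first part of Proposition \ref{geo}. Let $\psi$ be a smooth real function on $X$ with $|\psi|\le2ar+o(r)$ as $r\to\infty$, where $a\ge0$. Let $\widehat D$ be the Dirac operator of the metric $e^{2\psi}g$ with the same twisting connection. Then its $L^2$ kernels have finite $\Lambda$--dimension, and
$$I((-a)-)\le\ind_{L^2,\Lambda}(\widehat D^+)\le I(a+).$$
In particular, if $\mu([-a,a])=0$, the index equals $\AS+\frac12\eta_\Lambda(A)$.
\end{cor}

\begin{proof}
Let $D$ be the Dirac operator of $(g,\omega)$. By conformal covariance \cite{Hit} we have $\widehat D=e^{-(p+1)\psi/2}De^{(p-1)\psi/2}$, while the volume is multiplied by $e^{p\psi}$. So $\Ker_{L^2}(\widehat D^\pm)$ is isomorphic to $\Ker_{e^{-\psi/2}L^2}(D^\pm)$. For $\gamma>a$, the dimension of this space lies between $k^\pm(-\gamma)$ and $k^\pm(\gamma)$. The index of $\widehat D^+$ thus lies between $\ind_{-\gamma}(D^+)$ and $\ind_\gamma(D^+)$. Let $\gamma\downarrow a$ and use \eqref{onesided}.
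\end{proof}

The case $a=0$ contains every warped end $dt^2+f(t)^2g_Y$ with $df/dt\to0$, hyperbolic cusps included. Indeed, with $dr=dt/f$ and $\psi=\log f$ one has $d\psi/dr=df/dt$.

\section{Comparison with Antonini's index formula}\label{s7}

\subsection{Vanishing of the new terms}

The next proposition, with $\delta=0$, completes the proof of Theorem \ref{A}.

\begin{prop}\label{hardy}
Suppose that $B=0$ and that
$$\limsup_{r\to\infty}\ r\int_r^\infty\ep^2<\frac1{4(1+2|\delta|)^2}.$$
Then $s^+_\delta=s^-_\delta=0$.
\end{prop}

\begin{proof}
We show that a function $\phi$ equal to $\delta r$ on $Z$ is a coercive weight. Put $\theta(r)=\int_r^\infty\ep^2$. Choose $a>0$ and $R\ge1$ such that $\theta(r)\le a^2/r$ for $r\ge R$ and
$$a_1:=2a(1+2|\delta|)+2\sup_{r\ge R}\ep(r)<1 .$$
Let $v\in\mathcal D_n$ vanish on $X_R$, put $M=A+\delta$ and let $N=\|v'+Mv\|$. By Lemma \ref{energy}, $\|v'\|\le N$ and $\|Mv\|\le N$. Hardy's inequality gives $\|v/r\|\le2\|v'\|\le2N$. Integrating by parts and dropping a nonpositive boundary term, we find
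$$\|\ep v\|^2\le2\int_R^{R_n}\theta\,|v|\,|v'|\,dr\le2a^2\|v/r\|\,\|v'\|\le4a^2N^2 .$$
By \eqref{rate}, the section $T_nv-v'-Mv$ is bounded on each slice by $\ep\big((1+2|\delta|)|v|+|Mv|+|v'|\big)$. Its norm is therefore at most $a_1N$. Hence $\|T_nv\|\ge(1-a_1)N\ge\frac12(1-a_1)\|v/r\|$, which gives \eqref{coercive}.

Proposition \ref{ineq} now yields $k^+(\delta+)\ge k^-(-\delta)+I(\delta+)$. Comparing this with \eqref{up}, we get $s^-_\delta\le0$, so $s^-_\delta=0$. The substitution \eqref{sym} gives $s^+_\delta=0$.
\end{proof}

\subsection{Optimality of the decay conditions}

Let $\Sigma$ be either the circle $\R/2\pi\mathbb Z$ with its vector field $\partial_y$, or the torus $T^2$ with a constant unit vector field $\partial_y$ of irrational slope. We foliate $X=\Sigma\times\R_t$ by $\partial_y$ and $\partial_t$, give the leaves the metric $dy^2+dt^2$, and put $X_0=\Sigma\times[-1,0]$. For the circle, $\Lambda$ is the counting measure. For the torus, $\Lambda$ is normalized so that $dy\,d\Lambda$ is the Haar probability measure.

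Let $A_0=-i\partial_y$. For a Hermitian matrix function $q$ on $X$, the operators
$$D_q^\pm=\pm\partial_t+A_0+q$$
are the chiral parts of the Dirac operator twisted by the unitary connection $d+iq\,dy$. Our product operator is $D_m$, where $m(t)=-\frac12\chi(t+1)$. Thus $m=-\frac12$ for $t\le-1$ and $m=0$ for $t\ge0$. The boundary operator is $A=A_0\oplus(\frac12-A_0)$.

If $q=q(t)$ is scalar, a Fourier transform in $y$ shows that the solutions of $D_q^\pm u=0$ in the weighted spaces have the form
\begin{equation}\label{modes}
\hat u(\lambda,t)=\zeta(\lambda)\,e^{\mp(\lambda t+Q(t))},\qquad Q(t)=\int_0^tq .
\end{equation}
For the circle $\lambda$ runs through $\mathbb Z$. For the torus it runs through $\R$, and the spectral measure of $A_0$ on scalar functions is $d\lambda/2\pi$.

\begin{proof}[Proof of Theorem \ref{B}, part 2]
Take the circle and $q=m+K$, where $K(t)$ is smooth, vanishes for $t\le0$ and tends to zero. By \eqref{modes}, $\Ext(D_q^-)=0$ and $\Ext(D_q^+)$ is spanned by $e^{-Q}$.

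For $K=0$ this function is not in $L^2$. So the index is $0$ and $h^+_\Lambda=1$, and \eqref{formula} gives $I(0)=\frac12$.

Now let $K=\frac1{2t}+\frac1{t\log t}$ for large $t$. We may take $B=0$ and $\ep=|K|$, and then $r\int_r^\infty\ep^2\to\frac14$. For large $t$, the function $e^{-Q}$ is a multiple of $t^{-1/2}/\log t$, so it is in $L^2$. The index is now $1$ and $h^\pm_\Lambda=0$, whereas the right hand side of \eqref{antonini} is $\frac12$.
\end{proof}

For part 1 we take the torus and matrices of size two, and we put $\sigma=\diag(1,-1)$. The operator $D_{m+K(t)\sigma}$ describes two opposite magnetic fields. An unbounded flux $K$ produces infinitely many zero modes, as in the theorem of Aharonov and Casher \cite{AC}. We show that a bounded change of frame turns this operator into a small perturbation of $D_m$. The construction is a quantitative form of the familiar homotopy from $\diag(z,z^{-1})$ to the identity.

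The characters of $T^2$ are the functions $e_\kappa$ with $A_0e_\kappa=\kappa e_\kappa$, where $\kappa$ runs through a \emph{dense} subgroup $\Gamma\subset\R$. The matrices $U_\kappa=\diag(e_\kappa,e_{-\kappa})$ satisfy
\begin{equation}\label{shift}
U_\kappa(A_0+\kappa\sigma)U_\kappa^{-1}=A_0 .
\end{equation}

\begin{lem}\label{step}
There is a constant $C_0$ with the following property. For every $\kappa\in\Gamma\setminus\{0\}$ there are a smooth map $H:T^2\times\R\to GL_2(\mathbb C)$ and a smooth monotone function $\nu(t)$ such that $(H,\nu)=(1,0)$ for $t\le0$, $(H,\nu)=(U_\kappa,\kappa)$ for $t\ge4/|\kappa|$, and
$$H(\partial_t+A_0+\nu\sigma)H^{-1}=\partial_t+A_0+W .$$
Here $W$ is a Hermitian matrix function supported in $0\le t\le4/|\kappa|$, and
$$\|H^{\pm1}\|_\infty\le C_0,\qquad\|W\|_\infty\le C_0|\kappa|,\qquad\|\partial_tW\|_\infty\le C_0^2\kappa^2 .$$
\end{lem}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Symmetric traceless matrices generate the Lie algebra of $SL_2(\R)$, so $J$ is a finite product of their exponentials. Running through the factors one at a time, we obtain a smooth path $S:\R\to SL_2(\R)$ with $S(s)=1$ for $s\le0$ and $S(s)=J$ for $s\ge1$, such that $\Xi=(dS/ds)S^{-1}$ is symmetric.

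Put $\Delta=\diag(1,e_\kappa)$. Then $\Delta J\Delta^{-1}=JU_\kappa$ and $\Delta A_0\Delta^{-1}=A_0+\kappa\sigma/2-\kappa/2$. In particular $\Delta S(s)\Delta^{-1}$ commutes with $A_0+\kappa\sigma/2$.

Divide $[0,4/|\kappa|]$ into four equal intervals, each parametrized affinely by $s\in[0,1]$. With $\beta=1-\chi(s)$, define $H$ and $\nu$ on them as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&H&\nu&W\\\hline
1&1&\kappa\beta/2&\kappa\beta\sigma/2\\
2&\Delta S(s)\Delta^{-1}&\kappa/2&\kappa\sigma/2-|\kappa|\,\Delta\,\Xi(s)\Delta^{-1}\\
3&JU_\kappa&\kappa(1+\beta)/2&\kappa(1-\beta)\sigma/2\\
4&S(1-s)U_\kappa&\kappa&|\kappa|\,\Xi(1-s)
\end{array}$$
The pieces join smoothly. The last column follows from the commutation just noted, from \eqref{shift} and from $J\sigma J^{-1}=-\sigma$. The bounds hold because $\Delta$ and $U_\kappa$ are unitary and independent of $t$, and $ds/dt=|\kappa|$.
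\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, part 1]
\noindent{\bf First step: concatenation.} We construct $U:X\to GL_2(\mathbb C)$ and $K:\R\to\R$, starting from $(U,K)=(1,0)$ for $t\le0$. Suppose that at some time $(U,K)=(U_a,a)$ with $a\in\Gamma$. We may \emph{wait}, keeping $U$ and $K$ constant in $t$. We may also make a \emph{move} of size $\kappa$, continuing with $(HU_a,a+\nu)$ for a translate in $t$ of the pair in Lemma \ref{step}. The move ends at $(U_{a+\kappa},a+\kappa)$.

For any succession of moves and waits, $U^{\pm1}$ is bounded by $C_0$, and \eqref{shift} gives
$$D^+_{m+W}=U\,D^+_{m+K\sigma}\,U^{-1},\qquad D^-_{m+W}=(U^*)^{-1}D^-_{m+K\sigma}\,U^* .$$
Here $W$ is as in the lemma during a move and vanishes otherwise. The weighted kernels of $D_{m+W}$ are thus isomorphic to those of $D_{m+K}\oplus D_{m-K}$.

\smallskip
\noindent{\bf Second step: the size of the moves.} We claim that, starting at any time $t_0\ge0$, finitely many moves can increase or decrease $K$ by more than any given amount, while keeping
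\begin{equation}\label{small}
\|W(t)\|_\infty\le\ep(t),\qquad\|\partial_tW(t)\|_\infty\le\ep(t)^2 .
\end{equation}
Let $t_{j+1}$ be the first $t>t_j$ with $(t-t_j)\ep(t)=8C_0$. It exists because $\ep$ is not square integrable. Also $t_j\to\infty$, because $t_{j+1}-t_j\ge8C_0/\ep(0)$. We have
$$\int_{t_j}^{t_{j+1}}\ep^2\le\int_0^\infty\min\big\{\ep(t_j),8C_0/s\big\}^2ds=16C_0\,\ep(t_j),$$
so $\sum_j\ep(t_j)=\infty$. Since $\Gamma$ is dense, there are $\kappa_j\in\Gamma$ of the desired sign with
$$\ep(t_{j+1})/(2C_0)\le|\kappa_j|\le\ep(t_{j+1})/C_0 .$$
A move of size $\kappa_j$ fits into $[t_j,t_{j+1}]$ and satisfies \eqref{small}. As $\sum_j|\kappa_j|=\infty$, the claim follows.

By \eqref{small}, the operator $D_{m+W}$ is asymptotically cylindrical with rate $\ep$. One may take either $B=W$ and $V^\pm=0$, or $B=0$ and $V^\pm=W$. The boundary operator has no eigenvalues.

\smallskip
\noindent{\bf Third step: example (a).} Use only positive moves, so that $K\to+\infty$. For $q=m+K$, formula \eqref{modes} gives an $L^2$ solution of $D_q^+$ for every $\zeta\in L^2([-j,0])$. For $q=m-K$, it gives an $L^2$ solution of $D_q^-$ for every $\zeta\in L^2([1,j+1])$. For fixed $j$ these maps are bounded and injective. So both $L^2$ kernels of $D_{m+W}$ have $\Lambda$--dimension at least $j/2\pi$, for every $j$.

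\smallskip
\noindent{\bf Fourth step: example (b).} Move up until $K\ge1$, then wait until $\int_0^tK\ge3t/4$ has held on an interval of length one. Move down until $K\le-1$, then wait until $\int_0^tK\le-3t/4$ has held on an interval of length one. Repeat this forever. For both choices $q=m\pm K$, there are then infinitely many disjoint unit intervals in $t>0$ on which $Q\ge3t/4$, and infinitely many on which $Q\le-3t/4$.

Consider the modes \eqref{modes} multiplied by $e^{-|t|/10}$. A mode of $D_q^+$ fails to be square integrable at $-\infty$ if $\lambda\ge3/5$, and at $+\infty$ if $\lambda<3/5$. A mode of $D_q^-$ fails at $-\infty$ if $\lambda\le2/5$, and at $+\infty$ if $\lambda>2/5$. Hence $\Ker_{1/10}(D^\pm_{m+W})=0$, and in particular $\Ext(D^\pm_{m+W})=0$.

It remains to compute $I(0)$, for which we use the product operator $D_m$ on $\mathbb C^2$--valued functions. Its square integrable modes are those of $D_m^+$ with $0<\lambda<\frac12$, so its index is $2\cdot\frac1{4\pi}$. Since $\mu$ has no atoms, Theorem \ref{main} applied to $D_m$ gives
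$$\AS+\tfrac12\eta_\Lambda(A)=\frac1{2\pi},$$
which is not zero.
\end{proof}

\end{document}
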